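# TOPOLOGICAL QUBIT CODES WITHOUT A SHARP THRESHOLD

Claude

*Autonomous unpublished manuscript*

We study whether optimal decoding of a topological qubit code under independent Pauli noise must have a sharp threshold, and we show that it need not. For every $K>1$ we construct a two-dimensional, translation invariant CSS code with local checks and linear distance, together with a noise level $p_0>0$. For all bit-flip or depolarizing rates between $p_0$ and $Kp_0$, the optimal error probability of a logical bit stays away from both $0$ and $1/2$ as the code grows. Phases of this kind have been predicted for qudit codes and for coherent or heralded noise. In our codes the binary syndrome reveals an integer charge, apart from rare defects. The proof combines a multiscale removal of these defects with a duality inequality.

*AMS 2020 subject classifications.* Primary 81P73; secondary 82B44, 94B70.

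*Key words and phrases.* Coherent information, maximum likelihood decoding, Nishimori line, sharp threshold, topological code.

**1. Introduction.** The performance of a family of error-correcting codes is usually summarized by one number, its threshold. Below this noise level large codes protect the encoded information almost perfectly, and above it they lose it. Such a summary presupposes that the passage from one regime to the other becomes abrupt as the codes grow.

For classical codes this is a theorem. Maximum likelihood decoding of binary linear codes with growing distance has a sharp threshold on the binary symmetric channel [Tillich and Zémor (2000)]. For translation invariant quantum codes under erasures, the loss of a logical bit is a monotone event, and sharpness follows from the argument of Friedgut and Kalai (1996). Under Pauli noise, however, the optimal decoder compares the total probabilities of classes of equivalent errors. Its failure is not a monotone event, and neither argument applies.

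The standard description of this case is due to Dennis et al. (2002), who mapped the decoding of the toric code to the random-bond Ising model on the Nishimori line. The mapping was later extended to all stabilizer codes; see Kovalev and Pryadko (2015) and Chubb and Flammia (2021). In the usual picture a logical bit is recovered in an ordered phase and lost in a disordered phase, and the two phases meet at a point. To our knowledge it has been an open question whether every local, translation invariant qubit code behaves in this way under independent Pauli noise.

Exceptions have recently been found in other settings. Vijay and Lee (2025) argue that $\mathbb Z_q$ toric codes with $q>4$, in contrast with the qubit toric code, have an intermediate phase with fractional logical error rate and fractional coherent information. For qubits, partially decodable phases have been reported under heralded Pauli measurements [Negari et al. (2026)] and under coherent rotations [Yan, Bao and Vijay (2026)]. Simulations of the surface code suggest that its critical regime is special to coherent errors [Behrends and Béri (2025)]. These results rest on field theory and numerical work, and none of them gives such a phase for qubits under independent bit flips or depolarizing noise.

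We answer the question in the negative, already in two dimensions. Our codes place many qubits on each edge of the square lattice, so that a small error rate per qubit produces several errors on a typical edge. These errors rarely violate the same check. The number of violated checks then reveals an integer charge and not only its parity. We show that this approximate conservation law determines a logical bit up to a Gaussian error whose size does not change with the size of the code.

The codes are defined in Section 2. In Section 3 we explain how the syndrome gives an estimate of the logical class. In Section 4 we bound the performance of all decoders by means of a dual problem. The main theorem is proved in Section 5 and its scope is discussed in Section 6. The proofs of three lemmas are deferred to the Appendix.

**2. A family of qubit codes.** Consider the torus $\mathbb Z/L_1\times\mathbb Z/L_2$ with $L_1,L_2\ge3$. The edge $e=(x,i)$ has tail $e^-=x$ and head $e^+=x+\mathbf e_i$, $i=1,2$. For a function $f$ on edges and a real function $\varphi$ on vertices, put

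$$\partial f(x)=\sum_{e^+=x}f(e)-\sum_{e^-=x}f(e),\qquad d\varphi(e)=\varphi(e^+)-\varphi(e^-).$$

Writing $\langle\cdot,\cdot\rangle$ for the sum of products, we have $\langle\varphi,\partial f\rangle=\langle d\varphi,f\rangle$. The horizontal *flux* of $f$ is

$$F(f)=\sum_{x:\,x_1=-1}f(x,1).$$

The code depends on four ingredients. The first is a self-dual lattice $\Lambda\subset\mathbb R^N$ with a fixed basis, in which $v\in\Lambda$ has coordinates $v^1,\dots,v^N$. The second is a finite list $V$ of vectors of $\Lambda$, called *charges*, which contains the basis and may have repetitions. We write $\nu$ for the law of a uniformly chosen entry of $V$. The last two are an even integer $B$, larger than $|v^j|$ for all $v\in V$ and all $j$, and an integer $M\ge2$.

A charge $v$ on an edge carries *tokens* of colors $0,1,\dots,N$. At the head it has two tokens of color $0$ and $B+v^j$ tokens of color $j\ge1$. At the tail it has two tokens of color $0$ and $B-v^j$ tokens of color $j\geq1$. A *labeling* gives each of these $2NB+4$ distinguishable tokens a label in $\{1,\dots,M\}$. We take one qubit for each choice of an edge, an entry of $V$ and a labeling. Each edge thus holds

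$$n=|V|\,M^{2NB+4}$$

qubits, a number that does not depend on $L_1$ or $L_2$.

There is one $Z$-check for each vertex $x$, color $j$ and label $l$. It acts on the qubits that have an odd number of tokens of color $j$ and label $l$ at $x$. Let $H$ be the resulting binary check matrix. For a bit-flip error $\chi$, let $\Phi\chi(e)\in\Lambda/2\Lambda$ be the sum of the charges of the flipped qubits on $e$. Since $B$ is even, the checks of color $j\ge1$ at $x$ add up to the $j$th coordinate of $\partial\Phi\chi(x)$. Hence $\Phi$ maps $\ker H$ to cycles. The $X$-stabilizers are

$$\mathcal S=\{\chi\in\ker H:\ \Phi\chi\text{ is a sum of plaquette boundaries}\}.$$

The next lemma, proved in the Appendix, shows that this translation invariant CSS code is a topological code.

LEMMA 1. *The group $\mathcal S$ is generated by elements supported on the four edges of a plaquette or on the four edges at a vertex. The map $\Phi$ identifies $\ker H/\mathcal S$ with the homology group $(\Lambda/2\Lambda)^2$. The code has $2N$ logical qubits and distance at least $\min(L_1,L_2)$.*

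We consider two noise models, both independent from qubit to qubit. *Bit-flip noise* applies $X$ with probability $p$. *Depolarizing noise* applies each of $X,Y,Z$ with probability $p/3$. Let $\chi$ be the set of qubits hit by $X$ or $Y$. Given the syndrome, the class of $\chi$ modulo $\mathcal S$ is determined by the horizontal and vertical fluxes of $\Phi\chi$. Each $y\in\Lambda\setminus2\Lambda$ defines a *logical bit*

$$y\cdot F(\Phi\chi)\pmod 2, \tag{1}$$

which records whether the error anticommutes with a certain logical $Z$ operator. Let $\varepsilon_L(y,p)\in[0,1/2]$ be the smallest probability of guessing (1) incorrectly from the full syndrome. It is nondecreasing in $p$ for $p\le1/2$, because a decoder can simulate additional noise. A sharp threshold means that, for every $\delta>0$, the length of the interval where $\delta\le\varepsilon_L(y,p)\le1/2-\delta$ tends to zero.

**3. Integer charges from binary syndromes.** Both noise models have an exact Poisson representation. Bit-flip noise is obtained by applying $X$ to each qubit a Poisson number of times with mean $-\frac12\log(1-2p)$. Depolarizing noise is obtained by applying each of $X,Y,Z$ an independent Poisson number of times with mean $-\frac14\log(1-4p/3)$. We call each application a *particle*.

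The particles on an edge have independent charges with law $\nu$, and their tokens have independent uniform labels. Let $\lambda_X$ be the mean number of $X$-particles per edge, and let $\lambda$ be the mean number of $X$- and $Y$-particles together. In both models

$$np/3\le\lambda_X\le\lambda\le2np\qquad\text{for }p\le1/10. \tag{2}$$

Let $z(e)\in\Lambda$ be the total charge of the $X$- and $Y$-particles on $e$. The logical bit (1) is the parity of $y\cdot F(z)$. If $k(x)$ of these particles lie on the edges at $x$, then the numbers of their tokens at $x$ are

$$t_0(x)=2k(x),\qquad t_j(x)=Bk(x)+(\partial z(x))^j,\quad j\geq 1. \tag{3}$$

Let $\hat t_j(x)$ be the number of violated checks of color $j$ at $x$. Then $0\le\hat t_j\le t_j$ and $\hat t_j\equiv t_j\pmod2$. Moreover $\hat t_j(x)=t_j(x)$ unless two tokens at $x$ have the same label. [Counting by means of randomly assigned parities is also the principle of the odd sketches of Mitzenmacher, Pagh and Pham (2014).] Define $q(x)\in\Lambda$ by $q^j=\hat t_j-B\hat t_0/2$. This is a function of the syndrome, and

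$$q=\partial z+m,\qquad m(x)\in2\Lambda, \tag{4}$$

where the *defect* $m(x)$ vanishes unless two labels coincide at $x$.

Without defects, (4) would be a decoding problem with an exactly conserved charge, of the kind studied by Temkin et al. (2025). The defects are rare when $M$ is large. However, they have positive density and their positions are unknown, so they have to be dealt with at every scale.

We state the required result in a form that will be used twice. Let $(\omega_x)$ be i.i.d. variables indexed by vertices. A random field is *$r$-local* if its value at $x$, or at $(x,i)$, is a fixed function of $(\omega_{x+x'}:|x'|_\infty\le r)$. Such a function defines the field both on $\mathbb Z^2$ and on all large tori. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_2,\|\cdot\|_4$ for the $L^2$ and $L^4$ norms of a random vector. For $a\ge2$ and $\rho\ge1$ define on $\mathbb Z^2$

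$$\varphi_\rho(x)=\min\Big\{1,\max\Big\{0,\frac{\log(a\rho/|x|_\infty)}{\log a}\Big\}\Big\}.$$

There are $8j+4$ edges between the spheres of radii $j\ge1$ and $j+1$. The drop of $\varphi_\rho$ between these spheres is at most $1/(j\log a)$, and the drops add up to one. Therefore

$$\langle d\varphi_\rho,d\varphi_\rho\rangle\le12/\log a. \tag{5}$$

LEMMA 2. *For each $a\ge2$ there is a number $r_*(a)\geq2$, depending only on $a$, with the following property. Let $\Gamma\subset\mathbb R^N$ be a lattice whose nonzero vectors have length at least $\mu$. Let $z$ be a square integrable, $0$-local, $\mathbb R^N$-valued edge field, let $m$ be a $1$-local, $\Gamma$-valued vertex field, and put $q=\partial z+m$. Suppose that on $\mathbb Z^2$, for some $r_0\ge r_*(a)$:*

A1. $P(m(0)\ne0)\le r_0^{-100}$.

A2. $\|m(0)\|_4\le\mu r_0^{10}$ *and* $\|q(0)\|_4\le\mu r_0^{10}$.

A3. $P(|\langle d\varphi_\rho,z\rangle|\ge\mu/4)\le a^{-10^4}$ *for all* $\rho\ge r_0$.

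*Then there are functions $U_L$, random vectors $G_L$ and a covariance matrix $\Sigma$ such that, whenever $L_1,L_2\to\infty$ with $L_2/L_1\to\alpha\in(0,\infty)$,*

$$P\big(F(z)-U_L(q)-G_L\in\Gamma\big)\to1\quad\text{and}\quad G_L\Rightarrow \mathcal N(0,\alpha\Sigma).$$

*Moreover, $(y'\Sigma y)^{1/2}\le|y|\,(\|z(0,1)\|_2+\mu)$ for all $y\in\mathbb R^N$.*

The proof is in the Appendix. Its removal of neutral clusters at increasing scales follows ideas of Fröhlich and Spencer (1981), Gács (1986) and Bravyi and Haah (2013). Here the clusters are hidden by $\partial z$, and their charges must first be inferred.

**4. A dual estimation problem.** Lemma 2 will give a decoder that is better than a random guess. To show that no decoder is perfect, we pass to the Fourier transform of the square root of the charge distribution.

Since $\Lambda$ is self-dual, its dual group is $\mathbb R^N/\Lambda$. By Parseval's identity,

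$$f_\nu(\theta)=\Big|\sum_v\sqrt{\nu(v)}\,e^{2\pi i\,v\cdot\theta}\Big|^2$$

is a probability density on this group. Let $\theta(e)$ be independent variables with density $(1-e^{-\lambda_X})f_\nu+e^{-\lambda_X}$, and put

$$\operatorname{curl}\theta(x)=\theta(x,1)+\theta(x+\mathbf e_1,2)-\theta(x+\mathbf e_2,1)-\theta(x,2),$$

$$\operatorname{hol}\theta=\sum_{x:\,x_2=1}\theta(x,1).$$

The following inequality is a form of the uncertainty principle that underlies the duality of channels and codes [see Renes (2018)].

LEMMA 3. *Let $y,u\in\Lambda$ with $y\cdot u$ odd. Let $U$ be a measurable $\mathbb R^N$-valued function and put $D(\theta)=\exp\{2\pi i\,u\cdot(\operatorname{hol}\theta-U(\operatorname{curl}\theta))\}$. Then*

$$(1-2\varepsilon_L(y,p))^2+|E\,D(\theta)|^2\le1.$$

PROOF. List the $X$-particles on each edge in random order. Let $v(e)$ be the charge of the first one, with $v(e)=0$ if there is none. Let $\mathcal I$ consist of all the $Y$- and $Z$-particles, the number of $X$-particles on each edge, and the charges of all $X$-particles other than the first ones. We give the decoder both $\mathcal I$ and $\partial v$, which can only help.

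As in (3), these data determine how many tokens of each color the $X$-particles have at each vertex. The labels of these tokens are independent and uniform. Hence the syndrome is conditionally independent of $v$ given $(\mathcal I,\partial v)$ and can be discarded. Since $z-v$ is known, it suffices to consider a guess of the parity of $y\cdot F(v)$ based on $(\mathcal I,\partial v)$.

Fix $\mathcal I$, and let $\varepsilon_{\mathcal I}$ be the conditional error probability of the best guess. Let $\Psi$ be the square root of the conditional probability function of $v$. Its Fourier transform $\hat\Psi$ is a function of $\theta$, and $|\hat\Psi|^2$ is a product density. It has a factor $f_\nu$ for each edge with an $X$-particle and a factor $1$ for each other edge. Its average over $\mathcal I$ is therefore the density of $\theta$ specified above.

Multiplication of Fourier transforms by $D$ defines a unitary convolution operator $\mathcal D$ on square summable functions of $v$. A function of $\operatorname{curl}\theta$ is invariant under the kernel of $\operatorname{curl}$. Its Fourier coefficients are thus supported on the annihilator of that kernel, which consists of the sums of plaquette boundaries with coefficients in $\Lambda$. The factor $\exp(2\pi i\,u\cdot\operatorname{hol}\theta)$ is the character of a horizontal loop with charge $u$. Consequently $\mathcal D(v,v')=0$ unless $\partial v=\partial v'$ and $F(v)-F(v')=u$. For such a pair the guess is the same and the true parities differ.

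Write $\Psi=\Psi_++\Psi_-$, splitting according to whether the guess is right or wrong. We have shown that $\mathcal D\Psi_+$ is orthogonal to $\Psi_+$ and that $\mathcal D\Psi_-$ is orthogonal to $\Psi_-$. Therefore

$$\Big|\int D\,|\hat\Psi|^2\Big|\le2\|\Psi_+\|_{\ell^2}\|\Psi_-\|_{\ell^2}=2\sqrt{\varepsilon_{\mathcal I}(1-\varepsilon_{\mathcal I})}.$$

Now average over $\mathcal I$. Concavity and $E\varepsilon_{\mathcal I}\le\varepsilon_L\le1/2$ give $|ED|^2\le4\varepsilon_L(1-\varepsilon_L)$. □

We need a charge distribution that has moderate variance and also a concentrated dual density. The next lemma, proved in the Appendix, supplies one.

LEMMA 4. *For every self-dual lattice $\Lambda\subset\mathbb R^N$ and every $s>0$, the list $V$ can be chosen so that $\nu$ is symmetric and*

$$\operatorname{Cov}(\nu)\le s^2I,\qquad\int\operatorname{dist}(\theta,\Lambda)^2f_\nu(\theta)\,d\theta\le N/s^2.$$

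**5. The intermediate phase.** Lemma 2 has to apply to the original problem and to its dual at the same time. This is possible when $\Lambda$ has no short vectors. Lattices of this kind were used by Plamadeala, Mulligan and Nayak (2014) to stabilize gapless phases of quantum wires.

We use two classical facts. By the Conway–Thompson theorem [Milnor and Husemoller (1973), Chapter II, Theorem 9.5], there are self-dual lattices in $\mathbb R^N$ whose shortest nonzero length $\mu$ satisfies $\mu^2\ge(1+o(1))N/(2\pi e)$. By the transference theorem of Banaszczyk (1993), the covering radius of a self-dual lattice is at most $N/(2\mu)$. Thus for every large $N$ there is a self-dual $\Lambda$ with

$$\mu^2\ge N/20,\qquad\sup_\theta\operatorname{dist}(\theta,\Lambda)\le10\mu. \tag{6}$$

THEOREM 1. *For every $K>1$ there are $\Lambda,V,B,M$ and constants $p_0>0$ and $C<\infty$, with $Kp_0\le1/10$, such that the following holds for both bit-flip and depolarizing noise. Let $p\in[p_0,Kp_0]$ and $y\in\Lambda\setminus2\Lambda$. If $L_1,L_2\to\infty$ with $L_2/L_1\to\alpha\in(0,\infty)$, then*

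$$e^{-C\alpha}\le\liminf\,(1-2\varepsilon_L(y,p))^2\le\limsup\,(1-2\varepsilon_L(y,p))^2\le1-e^{-C/\alpha}. \tag{7}$$

*Hence, for every aspect ratio $\alpha$, none of the logical bits* (1) *has a sharp threshold.*

PROOF. *Choice of the constants.* Put

$$\kappa=\min\{r_*(2)^{-100}/16,\ 2^{-10^4}/288\}.$$

Choose $s$ and $\lambda_-$ with $20/s^2+100e^{-\lambda_-}\le\kappa$, and let $\lambda_+=6K\lambda_-$. Next choose $a\ge2$ with $12\lambda_+s^2/\log a\le10^{-3}$. Then take $N\ge500^2a^{10^4}$ and a lattice $\Lambda$ satisfying (6). Take $V$ from Lemma 4 and any admissible $B$. The number $M$ will be chosen last.

Whatever $M$ is, set $p_0=3\lambda_-/n$. For large $M$ we have $Kp_0\le1/10$, and (2) gives

$$\lambda_-\le\lambda_X\le\lambda\le\lambda_+\qquad\text{for all }p\in[p_0,Kp_0].$$

*The lower bound in* (7). We apply Lemma 2 to (4) with $\Gamma=2\Lambda$. Here $\omega_x$ records the particles on $(x,1)$ and $(x,2)$.

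The vector $T=\langle d\varphi_\rho,z\rangle$ is compound Poisson with mean zero. By (5) and the choice of $a$, its covariance is at most $10^{-3}I$, so $E|T|^2\le N/1000$. The formula for fourth moments in terms of cumulants gives

$$\operatorname{Var}|T|^2=2\operatorname{tr}\{(\operatorname{Cov}T)^2\}+\lambda\,E_\nu|v|^4\sum_ed\varphi_\rho(e)^4.$$

The last sum tends to zero as $\rho\to\infty$, by (5) and because $\max_e|d\varphi_\rho(e)|\to0$. Hence $\operatorname{Var}|T|^2\le N$ for all large $\rho$, uniformly in $M$ and in $\lambda\le\lambda_+$. Since $\mu^2/16-N/1000\ge N/500$, Chebyshev's inequality yields

$$P(|T|\ge\mu/4)\le500^2/N\le a^{-10^4}.$$

By (3), $|q(x)|$ and $|m(x)|$ are at most a constant times the Poisson variable $k(x)$, and the constant does not depend on $M$. We can therefore fix $r_0\ge r_*(a)$, independently of $M$ and $p$, so that A2 and A3 hold. The probability that two labels coincide at $x$ is at most $(2NB+4)^2E\,k(x)^2/M$. We now choose $M$ so large that A1 holds for all $\lambda\le\lambda_+$.

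Let $U_L$, $G_L$ and $\Sigma$ be given by Lemma 2. The variable $\cos(\pi y\cdot U_L(q))$ is a function of the syndrome with values in $[-1,1]$, so it defines a randomized guess. Since $y\cdot\Gamma\subset2\mathbb Z$,

$$1-2\varepsilon_L(y,p)\ge E\big[(-1)^{y\cdot F(z)}\cos(\pi y\cdot U_L(q))\big]=E\cos(\pi y\cdot G_L)+o(1).$$

It follows that

$$\liminf\,(1-2\varepsilon_L(y,p))^2\ge\exp(-\pi^2\alpha\,y'\Sigma y). \tag{8}$$

*The upper bound in* (7). Let $\xi(e)\in\mathbb R^N$ be the shortest representative of $\theta(e)$, which is almost surely unique. The density of $\theta(e)$ is even, so the $\xi(e)$ are i.i.d. with mean zero. By Lemma 4 and (6),

$$|\xi(e)|\le10\mu,\qquad E|\xi(e)|^2\le N/s^2+100\mu^2e^{-\lambda_-}\le\kappa\mu^2.$$

Map $x$ to the point $x^*=(-x_2,-x_1)$ of the torus $\mathbb Z/L_2\times\mathbb Z/L_1$, and put $z^*(x^*,1)=\xi(x,1)$ and $z^*(x^*,2)=-\xi(x,2)$. Then

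$$\partial z^*(x^*)=-\operatorname{curl}\xi(x),\qquad F(z^*)=\operatorname{hol}\xi.$$

Let $q^*(x^*)$ be the shortest representative of $-\operatorname{curl}\theta(x)$, and let $m^*=q^*-\partial z^*$. The field $m^*$ takes values in $\Lambda$ and vanishes wherever $|\partial z^*|<\mu/2$.

We apply Lemma 2 to these fields with $\Gamma=\Lambda$, $a=2$ and $r_0=r_*(2)$. Condition A1 holds because $P(|\partial z^*(0)|\ge\mu/2)\le16\kappa$. Condition A2 holds because $|q^*|\le10\mu$ and $|m^*|\le50\mu$. By (5) we have $E|\langle d\varphi_\rho,z^*\rangle|^2\le18\kappa\mu^2$, so the probability in A3 is at most $288\kappa\le2^{-10^4}$.

We obtain a function $U^*_L$ of $\operatorname{curl}\theta$ such that $\operatorname{hol}\theta-U_L^*\equiv G_L^*$ modulo $\Lambda$ with probability tending to one. The sides of the torus have been exchanged, so $G_L^*\Rightarrow \mathcal N(0,\Sigma^*/\alpha)$. Since $\Lambda$ is self-dual and $y\notin2\Lambda$, some basis vector $u$ has $y\cdot u$ odd. Lemma 3 gives

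$$\limsup\,(1-2\varepsilon_L(y,p))^2\le1-\exp(-4\pi^2u'\Sigma^*u/\alpha). \tag{9}$$

By the last assertion of Lemma 2, $\Sigma$ and $\Sigma^*$ are bounded uniformly in $p\in[p_0,Kp_0]$. Only the finitely many classes of $y$ modulo $2\Lambda$ matter. Thus (8) and (9) give (7) with a single constant $C$. □

*Error floors.* For small $\alpha$, (7) says that the error probability is small throughout $[p_0,Kp_0]$. Nevertheless it does not tend to zero when the code is enlarged with its shape fixed.

*Coherent information.* Consider bit-flip noise on square tori. The maximum likelihood decoder finds the whole logical class with probability between $2(1-\varepsilon_L)4^{-N}$ and $1-\varepsilon_L$, whereas a blind guess succeeds with probability $4^{-N}$. The coherent information $I_c$, in bits, is $2N$ minus the conditional entropy of the class given the syndrome [see, e.g., Niwa and Lee (2025)]. The conditional entropy of the bit (1) lies between $2\varepsilon_L$ and the binary entropy of $\varepsilon_L$. By Theorem 1 and monotonicity in $p$, there is therefore $c>0$ such that

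$$4^{-N}+c\le P(\text{success})\le1-c,\qquad c\le I_c\le2N-c$$

for all large tori and all $p\in[p_0,Kp_0]$.

The constant $c$ may be very small. Stacking copies of the code shows that the phenomenon is not confined to error probabilities near $0$ or $1/2$.

COROLLARY 1. *For either noise model there is a two-dimensional, translation invariant qubit code with local checks and linear distance, and a nondegenerate interval of noise levels, with the following property. Along an infinite sequence of tori of fixed shape, the optimal error probability of a logical bit lies between $1/5$ and $1/4$ on the whole interval.*

PROOF. Put $g_L(p)=-\log(1-2\varepsilon_L(y,p))$, which is nondecreasing in $p$. By (7) we can fix a small rational $\alpha=L_2/L_1$ and $c>0$ so that $c\le g_L\le0.03$ on $[p_0,Kp_0]$ for all large tori. Divide this interval into $b$ equal parts, where $1.1^b\ge0.03/c$. For each torus, one part $[p',p'']$ satisfies $g_L(p'')\le1.1\,g_L(p')$. The integer $k=\lceil0.6/g_L(p')\rceil$ is bounded, so the same part and the same $k$ occur infinitely often.

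Stack $k$ copies of the code and add their logical bits modulo $2$. By independence, the optimal error probability of this bit is $(1-e^{-kg_L(p)})/2$. On $[p',p'']$ we have $0.6\le kg_L(p)\le0.693$, which gives the claim. □

**6. Concluding remarks.** The codes of Theorem 1 do suppress errors when the noise is weak enough. Each coordinate of $\Phi\chi$ is an independent edge error of rate at most $np$ with known boundary. The argument of Dennis et al. (2002) therefore makes $\varepsilon_L$ exponentially small when $np$ is small. What fails is the assumption that a logical bit is lost as soon as it is no longer protected. By Corollary 1, an error rate that stays near an intermediate value as the size grows need not signal an isolated critical point.

The number of qubits per edge is a very large constant and $p_0$ is correspondingly small. We have made no attempt to optimize either. Our results do not decide whether the ordinary toric code has a sharp threshold. They do show that a proof must use more than locality, translation invariance, growing distance and the binary nature of the code and the noise.

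We have also not proved that $\varepsilon_L$ converges in the intermediate phase, or that the Markov length diverges there, as it is predicted to do in the qudit phase of Vijay and Lee (2025).

## APPENDIX

**A.1. Proof of Lemma 1.** Let $W$ be the space of binary vectors indexed by colors and labels that have even weight in color $0$. Let $\pi:W\to\Lambda/2\Lambda$ record the parities of the weights in colors $1,\dots,N$. An error $\chi$ supported on one edge $e$ has syndromes $s^-,s^+\in W$ at the two ends, and $\pi(s^-)=\pi(s^+)=\Phi\chi(e)$.

Every pair with $\pi(s^-)=\pi(s^+)$ arises in this way. Indeed, each end has a token of each color, so pairs of qubits that differ in the label of one token generate $\ker\pi\times\ker\pi$. All common values of $\pi$ occur because $V$ contains a basis.

Fix a linear right inverse $\sigma$ of $\pi$. Any cycle $c$ with coefficients in $\Lambda/2\Lambda$ now has a lift $\chi$, supported on the same edges, whose restriction to $e$ has syndrome $\sigma c(e)$ at both ends. This lift lies in $\ker H$ and satisfies $\Phi\chi=c$. Hence $\ker H/\mathcal S$ is the homology group, which has dimension $2N$.

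Let $\chi\in\mathcal S$. After adding lifts of plaquette boundaries we may assume that $\Phi\chi=0$. The restriction of $\chi$ to an edge is then a sum of two errors on that edge, each with $\Phi=0$ and with syndrome at only one end. Collect the pieces that belong to a given vertex. Their sum has zero syndrome and $\Phi=0$, so it lies in $\mathcal S$. This proves the assertion about generators.

A nontrivial logical $X$ operator maps to a homologically nontrivial cycle, so it meets at least $\min(L_1,L_2)$ edges. A nontrivial logical $Z$ operator defines a nonzero functional on homology. It therefore anticommutes with the lift of some straight loop of constant charge, and hence with the lifts of all its parallel translates. These have disjoint supports, and there are at least $\min(L_1,L_2)$ of them. □

**A.2. Proof of Lemma 2.** By scaling we may take $\mu=1$. Distances between vertices are measured in $|\cdot|_\infty$, and $\mathcal B(t)$ is the ball of radius $t$ around the origin. All numerical inequalities below hold once $r_*(a)$ is large enough, and none of them involves $N$ or $\Gamma$. We work on $\mathbb Z^2$ until the last step.

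Put $r_{k+1}=r_k^{5/4}$. Starting from $q_0=q$, $m_0=m$ and $w_0=0$, we construct $r_k$-local fields such that $q_k$ is a local function of $q$, the fields $w_k$ and $m_k$ are $\Gamma$-valued, and

$$q_k=\partial(z+w_k)+m_k, \tag{10}$$

$$P(m_k(0)\ne0)\le r_k^{-100},\qquad\|q_k(0)\|_4\le r_k^{10},\qquad\|m_k(0)\|_4\le r_k^{10}. \tag{11}$$

In addition, for $k\ge1$ and every finitely supported real edge function $f$, the increment $\delta_k=w_k-w_{k-1}$ will satisfy

$$\|\langle f,\delta_k-E\delta_k\rangle\|_2\le r_k^{-5}\langle f,f\rangle^{1/2}. \tag{12}$$

Summing (12) gives

$$\|\langle f,w_k-Ew_k\rangle\|_2\le r_0^{-1}\langle f,f\rangle^{1/2}. \tag{13}$$

*The construction.* Suppose that level $k$ has been built. Write $r=r_k$, $R=r_{k+1}$ and $\ell=R/30$. Let $\rho_j=(4a)^jr$, and let $J$ be the largest integer with $a\rho_J\le\ell$. Then

$$(4a)^J>R^{1/5}/(120a^2)\ge R^{1/6},\qquad J\ge4.$$

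For $1\le j\le J$ put $\varphi_{j,x}=\varphi_{\rho_j}(\cdot-x)$. Let $Q_j(x)$ be the point of $\Gamma$ nearest to

$$\langle\varphi_{j,x},q_k\rangle=\langle d\varphi_{j,x},z+w_k\rangle+\langle\varphi_{j,x},m_k\rangle, \tag{14}$$

with ties broken by a fixed rule. Let $Q(x)$ be the value taken by more than half of the $Q_j(x)$, or zero if there is no such value.

Call $x$ a *candidate* if $Q(x)\ne0$. A candidate is a *leader* if no lexicographically earlier candidate lies within distance $6\ell$. Put $c(x)=Q(x)$ at leaders and $c(x)=0$ elsewhere, and define

$$q_{k+1}=q_k-c,\qquad m'=m_k-c.$$

An *island* is a nonempty subset of the support of $m'$ that has diameter at most $6\ell$, lies at distance more than $6\ell$ from the rest of the support, and on which $m'$ sums to zero. Distinct islands are disjoint. Let $m_{k+1}$ be zero on islands and equal to $m'$ elsewhere.

For each point $x$ of an island, send a flow $m'(x)$ from the first point of the island to $x$, first horizontally and then vertically. Let $\delta_{k+1}$ be the sum of these flows. Then $\partial\delta_{k+1}=m'-m_{k+1}$, so (10) holds at level $k+1$. The islands need not be observable, since they do not enter $q_{k+1}$.

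The field $Q$ is $2\ell$-local, the fields $c$ and $m'$ are $8\ell$-local, $m_{k+1}$ is $20\ell$-local and $\delta_{k+1}$ is $26\ell$-local. All the new fields are thus $R$-local.

*A good event.* Say that test $j$ *fails* at $x$ if $|\langle d\varphi_{j,x},z+w_k\rangle|\ge1/2$. The values of $d\varphi_{j,x}$ sum to zero in each direction, so $\langle d\varphi_{j,x},Ew_k\rangle=0$ by stationarity. By A3, (5), (13) and Chebyshev's inequality, a test fails with probability at most $2a^{-10^4}$.

Test $j$ depends only on the variables $\omega$ at distance between $\rho_j-r-1$ and $a\rho_j+r+1$ from $x$. These annuli are disjoint, so the $J$ tests at $x$ are independent. The probability that at least $J/4$ of them fail is at most

$$2^J\big(2a^{-10^4}\big)^{J/4}\le(4a)^{-618J}\le R^{-103}.$$

Let $S$ be the support of $m_k$ inside $\mathcal B(20\ell)$. Let $\mathcal G$ be the event that $S$ is empty or has diameter at most $2r$, and that fewer than $J/4$ tests fail at each point of $\mathcal B(20\ell)$. This ball has at most $2R^2$ points, and values of $m_k$ at distance more than $2r$ are independent. Hence

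$$P(\mathcal G^c)\le4R^4r^{-200}+2R^{-101}\le R^{-100}. \tag{15}$$

We claim that $m_{k+1}(0)=0$ on $\mathcal G$. Let $\gamma=\sum_{x\in S}m_k(x)$ and let $x\in\mathcal B(19\ell)$. The intervals $(\rho_j,a\rho_j)$ are more than $2r$ apart. So for all but at most one $j$, the function $\varphi_{j,x}$ is identically $0$ or identically $1$ on $S$. By (14), fewer than $J/4+1\le J/2$ of the $Q_j(x)$ lie outside $\{0,\gamma\}$, and therefore $Q(x)\in\{0,\gamma\}$. In the same way, $Q(x)=\gamma$ if $x\in S$, and $Q(x)=0$ if no point of $S$ is within distance $\ell$ of $x$.

If $m'(0)=0$, the claim is clear. Otherwise $S$ meets $\mathcal B(\ell)$, so $S\subset\mathcal B(2\ell)$ and all candidates in $\mathcal B(19\ell)$ lie in $\mathcal B(3\ell)$. If $\gamma=0$ there are no such candidates. If $\gamma\ne0$ there is at least one, and exactly one of them is a leader. In both cases the support of $m'$ inside $\mathcal B(19\ell)$ lies in $\mathcal B(3\ell)$ and has total charge zero. It is an island, which proves the claim. Together with (15), this gives the first bound in (11) at level $k+1$.

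*Moment bounds.* The lattice point nearest to a vector $t$ has length at most $2|t|$. Hence

$$\|c(0)\|_4\le2(2\ell+1)^2r^{10}\le R^{10}/2.$$

So $q_{k+1}(0)$ and $m'(0)$ have $L^4$ norm at most $R^{10}$. Since $|m_{k+1}|\le|m'|$, this completes (11).

On $\mathcal G$, the value $m'(0)$ can be nonzero only if $S\ne\emptyset$. Thus

$$P(m'(0)\ne0)\le R^{-100}+2R^2r^{-100}\le R^{-76},$$

and Hölder's inequality gives $\|m'(0)\|_2\le R^{10}R^{-19}=R^{-9}$. The flow sent to a point stays within distance $6\ell$ of it, so $\|\delta_{k+1}(e)\|_2\le R^{-7}$. Each $\delta_{k+1}(e)$ is independent of all but at most $2(4R+1)^2\le R^4$ of the others. Therefore

$$E|\langle f,\delta_{k+1}-E\delta_{k+1}\rangle|^2\le R^4R^{-14}\langle f,f\rangle,$$

which is (12). The induction is complete.

*The estimator.* On the torus let $k_L$ be the largest $k$ with $r_k\le\min(L_1,L_2)/10$. The fields up to this level are defined by the same local rules, and (10)–(13) remain valid. Since $r_{k_L}\ge(\min(L_1,L_2)/10)^{4/5}$, a union bound in (11) shows that $m_{k_L}$ vanishes identically with probability tending to one.

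Let $h(x)=x_1/L_1$ for $0\le x_1<L_1$, and let $\bar F(f)=L_1^{-1}\sum_xf(x,1)$. Then $\langle h,\partial f\rangle=\bar F(f)-F(f)$. Define

$$U_L(q)=E\bar F(z+w_{k_L})-\langle h,q_{k_L}\rangle,$$

$$G_{L,k}=\bar F(z+w_k)-E\bar F(z+w_k),\qquad G_L=G_{L,k_L}.$$

When $m_{k_L}$ vanishes, (10) gives $F(z)-U_L(q)-G_L=-F(w_{k_L})\in\Gamma$.

For fixed $k$, the central limit theorem for stationary finitely dependent fields gives $G_{L,k}\Rightarrow\mathcal N(0,\alpha\Sigma_k)$, with convergence of the covariances. (The $O(L_1+L_2)$ terms near the seams of the torus contribute a variance tending to zero.) By (12),

$$\|G_{L,k'}-G_{L,k}\|_2\le(L_2/L_1)^{1/2}\sum_{j>k}r_j^{-5},\qquad k\le k'\le k_L.$$

The right-hand side tends to zero as $k\to\infty$, uniformly along our sequence of tori. Hence $\Sigma_k$ converges to a matrix $\Sigma$, and $G_L\Rightarrow\mathcal N(0,\alpha\Sigma)$. The bound on $\Sigma$ follows from (13) and the independence of the $z(x,1)$. □

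**A.3. Proof of Lemma 4.** We first recall a standard bound [Banaszczyk (1993)]. Let $Y_t$ be the random point of $\Lambda$ with weights proportional to $e^{-\pi t|v|^2}$. By Poisson summation, $\sum_{v\in\Lambda}e^{-\pi t|v-w|^2}$ is largest at $w=0$. Completing the square gives $Ee^{b\cdot Y_t}\le e^{|b|^2/(4\pi t)}$ for all $b$, and hence $\operatorname{Cov}Y_t\le I/(2\pi t)$.

Let $\nu_0$ be the law of $Y_{2/s^2}$, whose covariance is at most $s^2I/(4\pi)$. By Poisson summation again, $f_{\nu_0}(\theta)$ is proportional to $(\sum_{v\in\Lambda}e^{-\pi s^2|\theta+v|^2})^2$. This is the periodization over $\Lambda$ of

$$\sum_{v\in\Lambda}e^{-\pi s^2(|\theta|^2+|\theta+v|^2)}=\sum_{v\in\Lambda}e^{-\pi s^2|v|^2/2}\,e^{-2\pi s^2|\theta+v/2|^2}.$$

So $f_{\nu_0}$ is the density of $G-Y_{s^2/2}/2$ modulo $\Lambda$, where $G$ is an independent $\mathcal N(0,I/(4\pi s^2))$ vector. Therefore

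$$\int\operatorname{dist}(\theta,\Lambda)^2f_{\nu_0}(\theta)\,d\theta\le E|G|^2+\tfrac14E|Y_{s^2/2}|^2\le\frac N{2\pi s^2}.$$

Now approximate $\nu_0$, in total variation and in second moments, by symmetric laws $\nu$ with rational weights and with finite support containing the basis. Then $\sqrt\nu\to\sqrt{\nu_0}$ in $\ell^2$, so $f_\nu\to f_{\nu_0}$ in $L^1$. Since $\operatorname{dist}(\theta,\Lambda)$ is bounded, both inequalities of the lemma hold for a close enough approximation. A law with finite support and rational weights is the uniform law on a finite list. □
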